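\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title[The Moduli Space under Integral Curvature Bounds]{The Metric Geometry of the Moduli Space of Riemannian Metrics under Integral Curvature Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Clarke proved that the $L^2$ distance separates Riemannian metrics on a closed manifold. Mio showed that it does not separate their isometry classes. We prove that it does separate them once the negative part of the Ricci curvature is bounded in $L^p$ along the paths, for any $p>1$ and in any dimension. The exponent is sharp: on every closed manifold of dimension at least two, separation fails under an $L^1$ bound on the full curvature tensor. We also show that in dimensions three and higher, the theorem becomes false if Ricci curvature is replaced by scalar curvature.
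\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed, connected manifold of dimension $n\ge2$, let $\M$ be the manifold of smooth Riemannian metrics on $M$, and let $\D$ be the group of all diffeomorphisms of $M$. Clarke \cite{C1} proved that the distance function $d$ of the $L^2$ metric $(\cdot,\cdot)$ makes $\M$ a metric space. We determine the $L^p$ bounds on Ricci curvature under which this conclusion holds for the moduli space $\M/\D$.

For $g\in\M$, let $\rho_g$ be the smallest nonnegative function with $\Ric_g\ge-\rho_g\,g$, and set
\[
K_p(g):=\int_M\rho_g^{\,p}\,d\mu_g,\qquad \M_{p,\Lambda}:=\{g\in\M\mid K_p(g)\le\Lambda\}.
\]
For each $p$, these $\D$-invariant sets exhaust $\M$. Our main result reads as follows.

\begin{thm*}
For $p>0$, the following are equivalent.
\begin{enumerate}
\item[(a)] $p>1$.
\item[(b)] For every $\Lambda$, the path distance of the $L^2$ metric makes $\M_{p,\Lambda}/\D$ a metric space.
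\item[(c)] The path distance of $(1+K_p(g))\,(\cdot,\cdot)_g$ makes all of $\M/\D$ a metric space.
\end{enumerate}
Moreover, $M$ carries two nonisometric metrics whose orbits are joined by paths of arbitrarily small $L^2$ length along which $\int_M|\Rm_g|\,d\mu_g$ is uniformly bounded.
\end{thm*}

Clarke's theorem says that points are closed for the $L^2$ distance. Statement (b) says that within $\M_{p,\Lambda}$, whole orbits are closed. Some hypothesis is needed for this. Clarke went on to describe the completion of $(\M,d)$ in \cite{C2}, and he computed $d$ and proved the CAT(0) property in \cite{C3}. In \cite[\S6]{C3} he asked whether $d$ separates the orbits of the orientation-preserving diffeomorphisms. Mio \cite[Thm.~1.1]{Mio} recently answered this negatively, proving for that group and for $\D$ that
\begin{equation}\label{eq:mio}
\inf_{\phi}d(g_0,\phi^*g_1)=\frac4{\sqrt n}\left|\sqrt{\Vol(M,g_0)}-\sqrt{\Vol(M,g_1)}\right|.
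\end{equation}
So the vanishing phenomenon of Michor and Mumford \cite{MM} is absent from $\M$ but present in its quotient. Our theorem shows what it costs in curvature. By (c), a path of length $L$ between two given distinct orbits must reach $K_p\ge cL^{-2}-1$ for each $p>1$, with $c>0$ independent of the path. On the other hand, $K_1$ may stay bounded.

The closest positive result we know of is due to Anderson \cite{A}, who related the $L^2$ distance to Gromov--Hausdorff convergence for Einstein metrics on four-manifolds. Multiples of the $L^2$ metric by functions of the volume, and curvature-weighted variants, were studied on $\M$ in \cite{CR} and \cite{BHM}. Comparison geometry under integral Ricci bounds \cite{PW} requires $p>n/2$. Our threshold is independent of $n$, and we assume no smallness, noncollapsing, diameter bound, or Sobolev inequality.

Following the strategy of \cite{C1}, we bound the distance from below by an auxiliary metric. The one used there is built pointwise, whereas ours is built from the minimum values of a family of variational problems on $M$. The derivative of such a value along a path is the $L^2$ pairing of the velocity with the stress tensor of the minimizer. For energies of $p$-Laplace type, we bound this tensor in $L^2$ using only $K_p$ and the volume. The Bochner argument for this adapts the Euclidean second-order estimate of Cianchi and Maz'ya \cite{CM}.

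Section \ref{sec:prelim} fixes notation. Section \ref{sec:pos} treats $p>1$, and Section \ref{sec:neg} constructs the example for $p\le1$. Section \ref{sec:scal} concerns scalar curvature.

\section{The Moduli Space of Riemannian Metrics}\label{sec:prelim}

\subsection{The $L^2$ metric}

We write $\mu_g$ for the Riemannian measure of $g$, so $M$ need not be orientable. The tangent vectors to $\M$ are the smooth symmetric $(0,2)$-tensor fields, and
\[
(h,k)_g:=\int_M\tr(g^{-1}hg^{-1}k)\,d\mu_g .
\]
We denote the associated norm by $\|h\|_g$ and the pointwise norm by $|h|_g$. Paths $g_t$, $t\in[0,1]$, are piecewise smooth, and have length $L(g_t):=\int_0^1\|g_t'\|_{g_t}\,dt$. Pull-back by a diffeomorphism preserves lengths. We will use
\begin{equation}\label{eq:dmu}
\partial_t\mu_{g_t}=\tfrac12\tr_{g_t}(g_t')\,\mu_{g_t},\qquad |\tr_gh|\le\sqrt n\,|h|_g,
\end{equation}
together with the following consequence \cite[\S4.1]{C1}: for every $s\in[0,1]$,
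\begin{equation}\label{eq:vol}
\sqrt{\Vol(M,g_s)}\le\sqrt{\Vol(M,g_0)}+\tfrac{\sqrt n}4L(g_t).
\end{equation}

\subsection{Distances between orbits}

Let $[g]$ denote the $\D$-orbit of $g$.

\begin{dfn}
For $g_0,g_1\in\M_{p,\Lambda}$, let $d_{p,\Lambda}([g_0],[g_1])$ be the infimum of $L$ over paths in $\M_{p,\Lambda}$ from $[g_0]$ to $[g_1]$. For $g_0,g_1\in\M$, let $d_p([g_0],[g_1])$ be the infimum of
\[
L_p(g_t):=\int_0^1\sqrt{1+K_p(g_t)}\;\|g_t'\|_{g_t}\,dt
\]
over all paths in $\M$ from $[g_0]$ to $[g_1]$.
\end{dfn}

These are the distances in (b) and (c). We allow $d_{p,\Lambda}=\infty$ when there is no admissible path. Since paths can be pulled back and concatenated, both are pseudometrics, and only positivity is in question. On $\M_{p,\Lambda}/\D$ we have
\begin{equation}\label{eq:compare}
d_p\le\sqrt{1+\Lambda}\;d_{p,\Lambda}.
\end{equation}

\section{The Moduli Space Is a Metric Space for $p>1$}\label{sec:pos}

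Until Theorem \ref{thm:pos}, we fix $p\in(1,2]$.

\subsection{A gradient estimate}

Call a pair $(\tau,f)$ \emph{admissible} if $0<\tau\le1$, $f\in C^\infty(M)$, and $|f|\le1$. For such a pair and $u\in W^{1,p}\cap L^2$, define
\[
P_g(u):=\int_M(1+|du|_g^2)^{p/2}\,d\mu_g,\qquad
\F_g(u):=\frac\tau pP_g(u)+\frac12\int_M(u-f)^2\,d\mu_g,
\]
and let $E_{\tau,f}(g):=\inf_u\F_g(u)$.

\begin{lem}\label{lem:min}
The infimum is attained by a smooth function $u$ with $|u|\le1$. With $w:=(1+|du|_g^2)^{1/2}$, it satisfies
\begin{equation}\label{eq:EL}
\tau\dv(w^{p-2}\nabla u)=u-f.
\end{equation}
\end{lem}

\begin{proof}
Truncation at $\pm1$ does not increase the convex functional $\F_g$. The direct method therefore gives a minimizer with $|u|\le1$, and it solves \eqref{eq:EL} weakly. By Tolksdorf's theorem \cite{T}, a bounded $W^{1,p}$ function for which $\dv(w^{p-2}\nabla u)$ is bounded is of class $C^{1,\alpha}$. Hence \eqref{eq:EL} is uniformly elliptic along $u$. Difference quotients give $u\in W^{2,2}$, and Schauder theory then gives $u\in C^\infty$.
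\end{proof}

This regularity is used only qualitatively. The estimate we need is the following.

\begin{prop}\label{prop:grad}
In the situation of Lemma \ref{lem:min},
\[
\tau^2\int_Mw^{2p}\,d\mu_g\le\frac{256}{(p-1)^4}\bigl(\Vol(M,g)+K_p(g)\bigr).
\]
\end{prop}

\begin{proof}
Let $H$ be the Hessian of $u$, viewed as a symmetric endomorphism. Put $X:=w^{p-2}\nabla u$, $V:=\Vol(M,g)$, $K:=K_p(g)$, and
\[
I:=\int_Mw^{2p}\,d\mu_g,\qquad J:=\int_Mw^{2p-4}|H|^2\,d\mu_g.
\]
We have $|X|\le w^{p-1}$ and $|\nabla w|\le|H|$. By \eqref{eq:EL}, also $|\dv X|\le2/\tau$.

We first bound $J$ in terms of $I$. Differentiating gives $\nabla X=w^{p-2}AH$, where
\[
A:=\mathrm{id}+(p-2)\,w^{-2}\,\nabla u\otimes du
\]
is symmetric with eigenvalues $a_i\in[p-1,1]$. In an orthonormal eigenbasis of $A$,
\[
\tr(AHAH)=\sum_{i,j}a_ia_jH_{ij}^2\ge(p-1)^2|H|^2.
\]
Integrating the identity $\dv(\nabla_XX)=\tr(\nabla X\circ\nabla X)+\Ric(X,X)+X(\dv X)$ gives the Bochner--Yano formula
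\[
\int_M\tr(\nabla X\circ\nabla X)\,d\mu_g=\int_M\bigl((\dv X)^2-\Ric(X,X)\bigr)\,d\mu_g .
\]
By H\"older's inequality, it follows that
\begin{equation}\label{eq:J}
(p-1)^2J\le\frac{4V}{\tau^2}+\int_M\rho_g\,w^{2p-2}\,d\mu_g\le\frac{4V}{\tau^2}+K^{1/p}I^{1-1/p}.
\end{equation}

Next we bound $I$ in terms of $J$. Note that $w^{2p}=w^{2p-2}+\langle w^pX,\nabla u\rangle$ and $w^{2p-2}\le w^p$. Integrating by parts and using $|u|\le1$, we get
\[
I\le\int_M\bigl(w^p+w^p|\dv X|+p\,w^{2p-2}|H|\bigr)\,d\mu_g\le\frac3\tau\sqrt{VI}+2\sqrt{IJ}.
\]
Thus $I\le18\tau^{-2}V+8J$, and \eqref{eq:J} yields
\[
(p-1)^2I\le50\,\tau^{-2}V+8K^{1/p}I^{1-1/p}.
\]
If the first term on the right is the larger, then $\tau^2I\le100(p-1)^{-2}V$. Otherwise $I\le\bigl(16(p-1)^{-2}\bigr)^pK\le256(p-1)^{-4}K$. Either inequality implies the claim.
\end{proof}

\subsection{An auxiliary metric on $\M/\D$}

\begin{dfn}
For $g_0,g_1\in\M$, let
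\[
\Theta(g_0,g_1):=|\mu_{g_0}-\mu_{g_1}|(M)+\sup_{(\tau,f)}\bigl|E_{\tau,f}(g_0)-E_{\tau,f}(g_1)\bigr|,
\]
where the first term is the total variation and the supremum is over admissible pairs.
\end{dfn}

Testing with $u=0$ shows that $\Theta$ is finite. It is a pseudometric, and it is $\D$-invariant because $E_{\tau,f\circ\phi}(\phi^*g)=E_{\tau,f}(g)$. We now show that it separates orbits. This involves no curvature assumption. It is a variant of the principle that the Dirichlet energy determines a Riemannian manifold (compare \cite{ABE}).

\begin{prop}\label{prop:rigid}
Suppose $\phi_k\in\D$ and $\Theta(g_0,\phi_k^*g_1)\to0$. Then a subsequence of $\phi_k$ converges almost everywhere to some $\phi\in\D$ with $\phi^*g_1=g_0$.
\end{prop}

\begin{proof}
Write $\mu_i:=\mu_{g_i}$ and $\epsilon_k:=\Theta(g_0,\phi_k^*g_1)$. Choose $\tau_k\in(0,1]$ with $\tau_k\to0$ and $\epsilon_k/\tau_k\to0$.

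\emph{Step 1: Convergence.} Let $F$ be smooth with $|F|\le1$. Testing with $u=F\circ\phi_k$ gives $E_{\tau_k,F\circ\phi_k}(\phi_k^*g_1)\le\frac{\tau_k}pP_{g_1}(F)$. So the minimizer $u_k$ for $E_{\tau_k,F\circ\phi_k}(g_0)$ satisfies
\[
\frac{\tau_k}pP_{g_0}(u_k)+\frac12\int_M(u_k-F\circ\phi_k)^2\,d\mu_0\le\frac{\tau_k}pP_{g_1}(F)+\epsilon_k .
\]
Hence $\limsup P_{g_0}(u_k)\le P_{g_1}(F)$ and $u_k-F\circ\phi_k\to0$ in $L^2$. By Rellich's theorem, the sequence $F\circ\phi_k$ is precompact in $L^1$.

Apply this to the coordinates of an embedding $M\subset[-1,1]^N$. We find that a subsequence of $\phi_k$ converges almost everywhere to a Borel map $\phi:M\to M$. By lower semicontinuity, every smooth $F$ with $|F|\le1$ then satisfies
\begin{equation}\label{eq:P}
F\circ\phi\in W^{1,p},\qquad P_{g_0}(F\circ\phi)\le P_{g_1}(F).
\end{equation}

By the invariance of $\Theta$, the same argument applies to $\phi_k^{-1}$ with $g_0$ and $g_1$ exchanged. We may thus assume $\phi_k^{-1}\to\psi$ almost everywhere. Since $|\mu_0-\mu_{\phi_k^*g_1}|(M)\to0$, a change of variables and dominated convergence give
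\[
\int_MQ(x,\phi(x))\,d\mu_0(x)=\int_MQ(\psi(y),y)\,d\mu_1(y)
\]
for all continuous $Q$ on $M\times M$. So one measure, with marginals $\mu_0$ and $\mu_1$, is carried by both graphs. Therefore $\phi_*\mu_0=\mu_1$, $\psi_*\mu_1=\mu_0$, and $\phi$ and $\psi$ are inverse to each other almost everywhere.

\emph{Step 2: Localization of \eqref{eq:P}.} Let $G$ and $\eta$ be smooth, with $|\eta|\le1$. Then $\tilde G:=G\circ\phi$ and $\tilde\eta:=\eta\circ\phi$ are bounded $W^{1,p}$ functions. Take $F:=\eta\sin(jG+\theta)$. By the chain rule,
\[
\left|\frac1j\bigl(1+|d(F\circ\phi)|^2\bigr)^{1/2}-\bigl|\tilde\eta\cos(j\tilde G+\theta)\bigr|\,|d\tilde G|\right|\le\frac{1+|d\tilde\eta|}j,
\]
and likewise for $F$ itself. Divide \eqref{eq:P} by $j^p$, integrate over $\theta\in[0,2\pi]$, and let $j\to\infty$. As $\int_0^{2\pi}|\cos(s+\theta)|^p\,d\theta$ does not depend on $s$, we obtain
\[
\int_M|\eta|^p\,\bigl(|d\tilde G|_{g_0}^p\circ\psi\bigr)\,d\mu_1=\int_M|\tilde\eta|^p|d\tilde G|^p_{g_0}\,d\mu_0\le\int_M|\eta|^p|dG|_{g_1}^p\,d\mu_1 .
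\]
Since $\eta$ is arbitrary, $|d\tilde G|_{g_0}\le\max|dG|_{g_1}$ almost everywhere. So $G\circ\phi$ has a representative with Lipschitz constant at most $\max|dG|_{g_1}$.

\emph{Step 3: Conclusion.} Taking for $G$ the coordinates of the embedding, we see that $\phi$ has a continuous representative. The $g_1$-distance from $y$ to $y'$ is the supremum of $G(y)-G(y')$ over smooth $G$ with $|dG|_{g_1}\le1$. Hence this representative is $1$-Lipschitz from $(M,g_0)$ to $(M,g_1)$. The same holds for $\psi$ in the other direction, and by continuity the two maps are mutually inverse everywhere. Thus $\phi$ is a distance-preserving bijection. By the Myers--Steenrod theorem \cite{MS}, it is a smooth Riemannian isometry.
\end{proof}

\subsection{Proof of separation}

\begin{prop}\label{prop:lip}
Every path $g_t$ in $\M$ satisfies
\[
\Theta(g_0,g_1)\le\frac{18\sqrt n}{(p-1)^2}\int_0^1\bigl(\Vol(M,g_t)+K_p(g_t)\bigr)^{1/2}\,\|g_t'\|_{g_t}\,dt .
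\]
\end{prop}

\begin{proof}
We may assume that the path is smooth. Fix an admissible pair and let $E(t):=E_{\tau,f}(g_t)$. By compactness, there is a $C$ such that $\F_{g_s}(u)\le e^{C|s-t|}\F_{g_t}(u)$ for all $s$, $t$, and $u$. So $E$ is Lipschitz.

Let $t\in(0,1)$ be a point where $E$ is differentiable, let $u$ be the minimizer for $g_t$, and put $h:=g_t'$. The function $s\mapsto\F_{g_s}(u)-E(s)$ is nonnegative and vanishes at $t$. Its derivative there is zero, which means that
\[
E'(t)=\int_M\left[-\frac\tau2w^{p-2}h(\nabla u,\nabla u)+\frac12\tr_{g_t}(h)\Bigl(\frac\tau pw^p+\frac12(u-f)^2\Bigr)\right]d\mu_{g_t}.
\]
Using \eqref{eq:dmu}, the Cauchy--Schwarz inequality, and Proposition \ref{prop:grad}, we find
\[
|E'(t)|\le\sqrt n\int_M|h|_{g_t}(\tau w^p+1)\,d\mu_{g_t}\le\frac{17\sqrt n}{(p-1)^2}\bigl(\Vol(M,g_t)+K_p(g_t)\bigr)^{1/2}\|h\|_{g_t}.
\]
This bound does not depend on $(\tau,f)$. By \eqref{eq:dmu}, we also have
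\[
|\partial_t\mu_{g_t}|(M)\le\tfrac{\sqrt n}2\Vol(M,g_t)^{1/2}\|h\|_{g_t}.
\]
Integrating these two estimates in $t$ gives the result.
\end{proof}

\begin{thm}\label{thm:pos}
For all $p>1$ and all $\Lambda$, both $d_p$ and $d_{p,\Lambda}$ are metrics.
\end{thm}

\begin{proof}
By \eqref{eq:compare}, it suffices to treat $d_p$. Suppose there are paths from $g_0$ to $\phi_k^*g_1$ with $L_p\to0$. Since $L\le L_p$, \eqref{eq:vol} bounds the volume along all of them by one constant $V$. Put $q:=\min\{p,2\}$. As $\rho^q\le1+\rho^p$, along these paths we have
\[
\Vol+K_q\le(1+2V)(1+K_p).
\]
Proposition \ref{prop:lip}, with exponent $q$, now gives $\Theta(g_0,\phi_k^*g_1)\to0$. By Proposition \ref{prop:rigid}, $[g_0]=[g_1]$.
\end{proof}

\section{Vanishing Distance for $p\le1$}\label{sec:neg}

\subsection{Twisting a flat cylinder}

We twist a cylinder by creating a small defect, sending it around the cylinder many times, and removing it. The defect is a curvature dipole, a standard model of an edge dislocation \cite{KMS}. Its negative curvature sits at a cone point of angle exactly $4\pi$. Such a point can be translated relative to its surroundings, as in the rel deformations of translation surfaces (see \cite{MW}). This motion will cost arbitrarily little, because points in the plane have zero capacity.

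Let $Z:=[-3,3]\times\R/2\pi\mathbb Z$, with coordinate $z=x+iy$ and flat metric $\bar\gamma:=|dz|^2$. Write $\kappa_\gamma$ for the Gaussian curvature of a metric $\gamma$ on $Z$. Fix the half twist
\[
\sigma(x,y):=(x,y+\alpha(x)),
\]
where $\alpha$ is smooth, $\alpha=0$ for $x\le-2$, and $\alpha=\pi$ for $x\ge2$.

\begin{prop}\label{prop:twist}
There is a constant $C$ with the following property. For every $\epsilon>0$, there are a diffeomorphism $\phi$ of $Z$ and a path of metrics $\gamma_t$ from $\bar\gamma$ to $\phi^*\sigma^*\bar\gamma$ such that
\begin{enumerate}
\item $\phi=\mathrm{id}$ and $\gamma_t=\bar\gamma$ on $\{|x|\ge2\}$;
\item $L(\gamma_t)<\epsilon$, and $\int_Z|\kappa_{\gamma_t}|\,d\mu_{\gamma_t}\le C$ for all $t$.
\end{enumerate}
\end{prop}

\begin{proof}
We use a small parameter $b>0$ and a parameter $\delta\in(0,\frac14]$. Constants $C$ depend on neither.

\emph{Step 1: The defect.} Fix a closed complex $1$-form $\xi$ on $Z\setminus\{0\}$ with
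\[
\xi=\frac{dz}z\ \text{ for }|z|\le\tfrac12,\qquad \xi=0\ \text{ for }x\le-1,\qquad \xi=i\,dy\ \text{ for }x\ge1 .
\]
To obtain one, note that near these three regions, $e^z\,dz/(e^z-1)$ differs from the prescribed forms by the differentials of $\log\frac{e^z-1}z$, $\log(1-e^z)$, and $x+\log(1-e^{-z})$, respectively. Cut these functions off and subtract their differentials.

Let $\omega:=dz+b\,\xi$. On $\{|z|\le\frac12\}$, in the coordinate $\zeta:=z/b$, we have
\[
\omega=b\,\frac{\zeta+1}\zeta\,d\zeta .
\]
Elsewhere, $\omega-dz=O(b)$ with all derivatives. So for small $b$, $\omega$ is locally the differential of a chart on $Z\setminus\{0,-b\}$. There, $|\omega|^2:=(\operatorname{Re}\omega)^2+(\operatorname{Im}\omega)^2$ is a flat metric, and the real vector field $X$ defined by $\omega(X)=i$ is a unit Killing field. It rotates the two ends at different speeds:
\begin{equation}\label{eq:ends}
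X=\partial_y\ \text{ for }x\le-1,\qquad X=(1+b)^{-1}\partial_y\ \text{ for }x\ge1.
\end{equation}

We modify $|\omega|^2$ in three disjoint places.
\begin{itemize}
\item On $\{x\ge1\}$, we use $dx^2+(1+b\,a(x))^2dy^2$. Here $a$ is a fixed cutoff function, equal to $1$ near $x=1$ and to $0$ for $x\ge2$.
\item Near $\zeta=0$, the function $\eta:=\zeta e^\zeta$ is a holomorphic coordinate with $\omega=b\,d\eta/\eta$. So $X$ generates rotations in $\eta$. On a fixed coordinate disc $\{|\eta|<c\}\subset\{|\zeta|<\frac14\}$, we use $b^2m(|\eta|^2)|d\eta|^2$. Here $m$ is a fixed smooth positive function on $[0,\infty)$ with $m(s)=1/s$ for $s\ge c^2/2$.
\item On $\{|\zeta+1|<\frac12\}$, we use $\lambda_\delta|d\zeta|^2$, where
\[
\lambda_\delta:=\frac{b^2\delta^2}{|\zeta|^2}\;q\Bigl(\frac{\zeta+1}\delta\Bigr).
\]
Here $q$ is a fixed smooth positive function on $\mathbb C$ with $q(v)=|v|^2$ for $|v|\ge1$.
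\end{itemize}
The result is a smooth metric $\gamma^\delta$ on $Z$ that equals $\bar\gamma$ on $\{|x|\ge2\}$. The field $X$ extends smoothly over $0$. It is a Killing field of $\gamma^\delta$ outside the disc $D_\delta:=\{|\zeta+1|\le\delta\}$.

\emph{Step 2: Creating the defect.} Join $\bar\gamma$ to $\gamma^{1/4}$ by a straight segment. On $\{|\zeta|\le2\}$, this is $b^2$ times a fixed smooth path of metrics. That region contributes at most $C$ to $\int|\kappa|\,d\mu$ and at most $Cb^2$ to the squared speed.

On $\{2b\le|z|\le\frac12\}$, the metrics of the segment have the form $\lambda\bar\gamma$, where $\lambda=1+t(|1+b/z|^2-1)$. Thus $\frac14\le\lambda\le\frac94$ and $|\nabla^j(\lambda-1)|\le Cb|z|^{-1-j}$ for $j\le2$. Recall that $|\kappa|\,d\mu=\frac12|\Delta\log\lambda|\,dx\,dy$. The contributions of this annulus to the total curvature and the squared speed are therefore at most
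\[
C\int_{2b}^{1/2}\frac b{r^3}\,r\,dr\le C\qquad\text{and}\qquad C\int_{2b}^{1/2}\frac{b^2}{r^2}\,r\,dr\le Cb^2|\log b|.
\]
On the rest of $Z$, $\gamma^{1/4}-\bar\gamma=O(b)$ in $C^2$. So the segment has length at most $Cb|\log b|^{1/2}$, and $\int|\kappa|\,d\mu\le C$ along it.

\emph{Step 3: Sharpening the cone point.} Now decrease $\delta$ from $\frac14$ to any positive value. Since $\log|\zeta|$ is harmonic, the disc $\{|\zeta+1|<\frac12\}$ contributes exactly $\frac12\int_{\mathbb C}|\Delta\log q|$ to $\int|\kappa|\,d\mu$. So the total curvature does not change. The function $\partial_\delta\log\lambda_\delta$ is bounded by $C/\delta$. It is supported in $D_\delta$, which has area at most $Cb^2\delta^4$. Hence the speed is at most $Cb\delta$, and this path has length at most $Cb$.

\emph{Step 4: Moving the defect.} Choose a smooth function $\chi$ on $Z$ that vanishes near $\zeta=-1$, equals $1$ outside $D_{1/4}$, and has Euclidean Dirichlet integral at most $b^4$. A logarithmic cutoff does this. Then fix $\delta$ so small that $\chi=0$ near $D_\delta$, and write $\gamma:=\gamma^\delta$.

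The field $\chi X$ is smooth and tangent to $\partial Z$. Let $\psi_t$ be its flow. Since $X$ is Killing on the support of $\chi$,
\[
\mathcal L_{\chi X}\gamma=d\chi\otimes X^\flat+X^\flat\otimes d\chi .
\]
On the support of $d\chi$, we have $|X|_\gamma=1$ and $\gamma$ is conformal to $\bar\gamma$. By conformal invariance of the Dirichlet integral, the path $\psi_t^*\gamma$ has constant speed $\|\mathcal L_{\chi X}\gamma\|_\gamma\le2b^2$. We follow it until time $T:=\pi(1+b)/b$, which takes length at most $Cb$. Its metrics are all isometric to $\gamma$, so $\int|\kappa|\,d\mu$ is constant. By \eqref{eq:ends}, $\psi_t$ rotates each component of $\{|x|\ge2\}$, so $\psi_t^*\gamma=\bar\gamma$ there.

\emph{Step 5: Removing the defect.} Finally, pull back the paths of Steps 2 and 3 by $\psi_T$, and follow them in reverse from $\psi_T^*\gamma$ to $\psi_T^*\bar\gamma$. The map $\psi_T$ rotates $\{x\le-2\}$ by $T$ and $\{x\ge2\}$ by $T/(1+b)=T-\pi$. Let $\theta$ be the rotation of $Z$ by $-T$, and put $\phi:=\sigma^{-1}\circ\theta\circ\psi_T$. Then $\phi=\mathrm{id}$ on $\{|x|\ge2\}$, and $\phi^*\sigma^*\bar\gamma=\psi_T^*\bar\gamma$. The whole path has length at most $Cb|\log b|^{1/2}$, which tends to zero with $b$.
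\end{proof}

\subsection{Proof of the main result}

\begin{thm}\label{thm:neg}
There are nonisometric metrics $g_0,g_1\in\M$ and a constant $C$ such that $[g_0]$ and $[g_1]$ are joined by paths of arbitrarily small length along which $\int_M|\Rm_g|\,d\mu_g\le C$.
\end{thm}

\begin{proof}
The torus $T^{n-1}$ embeds in $\R^n$ as a two-sided hypersurface. So $M$ contains a copy of
\[
N:=[-10,10]\times\R/2\pi\mathbb Z\times T^{n-2}\supset Z\times T^{n-2},
\]
where $T^0$ is a point. Choose $\bar g_0\in\M$ equal to a flat product $dx^2+dy^2+g_T$ on $N$. Let $S$ be the maximum of $|R_{\bar g_0}|$, where $R$ denotes scalar curvature. Let $B_\pm$ be the balls of radius $0.01$ about the points $(\pm4,0,o)$, for some $o\in T^{n-2}$.

By a $C^0$-small conformal change supported in $B_+\cup B_-$, we obtain a metric $g_0$ such that $1.01^{-2}\bar g_0\le g_0\le1.01^2\bar g_0$ and $|R_{g_0}|>S$ somewhere in each ball. Define $\bar g_1$ and $g_1$ from $\bar g_0$ and $g_0$ by replacing $\bar\gamma+g_T$ with $\sigma^*\bar\gamma+g_T$ on $Z\times T^{n-2}$.

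Extend the metrics $\gamma_t+g_T$ from Proposition \ref{prop:twist} to $M$ by $g_0$, and extend $\phi\times\mathrm{id}$ by the identity. This gives paths from $g_0$ to $[g_1]$. Their lengths are a fixed multiple of $L(\gamma_t)$. On $Z\times T^{n-2}$, $|\Rm|$ is a fixed multiple of $|\kappa_{\gamma_t}|$, so the curvature bound holds.

It remains to check that $g_0$ and $g_1$ are not isometric. The set $U:=\{|R|>S\}$ is the same for both. It lies in $B_+\cup B_-$ and meets both balls, and its diameter is an isometry invariant. For $g_0$, the diameter is at most $1.01\cdot8.02<8.2$. On the other hand, $\sigma$ identifies $(N,\bar g_1)$ with the flat product and sends the two centers to $(-4,0,o)$ and $(4,\pi,o)$. Curves between the centers that leave $N$ have length at least $12$. So their $\bar g_1$-distance is $\sqrt{64+\pi^2}>8.59$, and the $g_1$-diameter of $U$ is at least $8.57/1.01>8.4$.
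\end{proof}

\begin{proof}[Proof of the main theorem]
Theorem \ref{thm:pos} shows that (a) implies (c), and \eqref{eq:compare} shows that (c) implies (b). If $p\le1$, then $\rho_g^{\,p}\le1+C(n)|\Rm_g|$. By \eqref{eq:vol}, the short paths of Theorem \ref{thm:neg} then lie in a single $\M_{p,\Lambda}$, so (b) fails. The final assertion is Theorem \ref{thm:neg}.
\end{proof}

\begin{rmk}
We have $K_p(c^2g)=c^{n-2p}K_p(g)$. So if $n\ge3$ and $p\le1$, rescaling the example shows that $d_{p,\Lambda}$ is degenerate for \emph{every} $\Lambda>0$.

Since the example controls the full curvature tensor, the main theorem also holds with $\rho_g$ replaced by $|\Ric_g|$, by $|\Rm_g|$, or by $(1+|\Ric_g|^2)^{1/2}$. With the last choice, the weight in (c) is a smooth function on $\M$.
\end{rmk}

\section{Scalar Curvature Bounds}\label{sec:scal}

One may ask whether Theorem \ref{thm:pos} holds with $K_p$ replaced by
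\[
S_p(g):=\int_M(R_g)_-^p\,d\mu_g,
\]
where $(R_g)_-$ is the negative part of the scalar curvature. For $n=2$, the two are proportional. In higher dimensions, a bound on $S_p$ with $p$ near $1$ does not change the distance at all.

\begin{thm}\label{thm:scal}
Let $n\ge3$ and $1\le p<\frac32-\frac1n$, and suppose $S_p(g_0),S_p(g_1)<\Lambda$. Then the infimum of the lengths of paths from $g_0$ to $g_1$ in $\{S_p\le\Lambda\}$ equals $d(g_0,g_1)$. Consequently, the corresponding distance between $[g_0]$ and $[g_1]$ is given by \eqref{eq:mio}.
\end{thm}

The idea is to move the negative scalar curvature into thin shells on which a conformal factor nearly vanishes. These are modeled on the zero area singularity of the negative-mass Schwarzschild metric (see \cite{BJ}).

\begin{proof}
For a smooth function $v$ with $0<v\le1$, write $g^v:=v^{4/(n-2)}g$. With $\Delta:=\dv\nabla$, the conformal change formula gives
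\begin{equation}\label{eq:conf}
S_p(g^v)=\int_M\Bigl(R_g-c_n\frac{\Delta_gv}v\Bigr)_-^p\,v^a\,d\mu_g,\qquad c_n:=\frac{4(n-1)}{n-2},\quad a:=\frac{2n-4p}{n-2}.
\end{equation}
Our assumption on $p$ gives $2p<n$, hence $a>0$, and also
\[
\nu:=a-2p+1=\frac{3n-2-2np}{n-2}>0.
\]
If $v$ varies with $g$ fixed, the speed of $g^v$ is at most $C(n)\|v'\|_{L^2(\mu_g)}$. If $g$ varies with $v$ fixed, the speed of $g^v$ is at most that of $g$.

Fix a path $g_t$ from $g_0$ to $g_1$, and let $\epsilon>0$. The metrics $g_t$ are uniformly equivalent, and all estimates below are uniform in $t$.

\emph{Step 1: A subharmonic function with poles.} For small $r>0$, let $\{x_i\}$ be a maximal $r$-separated set for $g_0$, and let $r_i$ be the $g_0$-distance to $x_i$. There are $c_0,C_0>0$, independent of $r$, with $|dr_i|^2_{g_t}\ge c_0$ and $|\Delta_{g_t}r_i|\le C_0/r_i$ wherever $0<r_i\le2r$. Choose $m\ge n$ with $c_0(m+1)\ge C_0+1$. Let $\chi$ be smooth and nonincreasing, equal to $1$ on $(0,1]$ and to $0$ on $[2,\infty)$. Define
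\[
F(s):=\int_s^\infty\frac{\chi(\ell)}{\ell^{m+1}}\,d\ell,\qquad \lambda:=1+\max_{t,x}|R_{g_t}(x)|,\qquad \varphi:=\lambda r^2\sum_iF(r_i/r).
\]
Then $c_0F''(s)-C_0|F'(s)|/s\ge s^{-m-2}\chi(s)$. Since every point is within distance $r$ of some $x_i$, it follows that
\begin{equation}\label{eq:sub}
\Delta_{g_t}\varphi\ge\lambda\quad\text{on }M\setminus\{x_i\}.
\end{equation}

There are at most $Cr^{-n}$ poles, boundedly many terms of $\varphi$ are nonzero at each point, and $F(s)\le s^{-m}$. Hence $\{\varphi>\ell\}$ has measure at most $C(r^2/\ell)^{n/m}$ for every $\ell>0$. Integrating this bound gives
\begin{equation}\label{eq:small}
\int_0^1\|\varphi\,1_{\{s\varphi\le1\}}\|_{L^2}\,ds\le Cr^{n/m}\int_0^1s^{\frac n{2m}-1}\,ds\le Cr^{n/m}.
\end{equation}
For a small $c>0$ independent of $r$, the $i$th term of $\varphi$ dominates the others, both in value and in gradient, on the ball $\{r_i<cr\}$. We fix $r$ so small that these balls contain $\{\varphi\ge\frac12\}$ and that \eqref{eq:small} is less than $\epsilon$. With constants now depending on $r$, we have on these balls
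\begin{equation}\label{eq:asymp}
\varphi\asymp r_i^{-m},\qquad -\partial_{r_i}\varphi\asymp|d\varphi|\asymp r_i^{-m-1},\qquad|\Delta_{g_t}\varphi|\le Cr_i^{-m-2}.
\end{equation}

\emph{Step 2: The conformal factors.} Fix a smooth convex function $\beta$ with $\beta(\ell)=1$ for $\ell\le0$ and $\beta(\ell)=\ell$ for $\ell\ge2$. For $0<\delta<\frac14$ and $0<s\le1$, put
\[
v_s:=\delta\,\beta\bigl((1-s\varphi)/\delta\bigr).
\]
This function equals $\delta$ near the poles. So it is smooth on $M$, and $\delta\le v_s\le1$. We have
\[
\Delta_{g_t}v_s=-s\beta'\,\Delta_{g_t}\varphi+Q_s,\qquad Q_s:=\delta^{-1}\beta''s^2|d\varphi|_{g_t}^2 .
\]
The function $Q_s$ is supported in $\{1-2\delta\le s\varphi\le1\}$, where $v_s\le2\delta$. By \eqref{eq:asymp}, this set consists of shells of radius $\asymp s^{1/m}$ and radial thickness at most $C\delta s^{1/m}$. On them, $s|d\varphi|\le Cs^{-1/m}$. Therefore
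\begin{equation}\label{eq:Q}
\int_MQ_s^p\,d\mu_{g_t}\le C\delta^{1-p}s^{(n-2p)/m},\qquad\int_M(Q_s/v_s)^p\,v_s^a\,d\mu_{g_t}\le C\delta^\nu .
\end{equation}
Since $\beta'$ vanishes where $s\varphi\ge1$, \eqref{eq:asymp} also gives $\int_M|s\beta'\Delta_{g_t}\varphi|^p\,d\mu_{g_t}\le C(s^p+s^{(n-2p)/m})$. Thus for fixed $\delta$,
\begin{equation}\label{eq:start}
\|\Delta_{g_t}v_s\|_{L^p}+\|1-v_s\|_{L^2}\to0\quad\text{as }s\to0.
\end{equation}

\emph{Step 3: The path.} First join $g_0$ to $g_0^{v_{s_0}}$ by moving $v$ linearly from $1$ to $v_{s_0}$. Then follow $g_0^{v_s}$ for $s_0\le s\le1$. Then follow $g_t^{v_1}$ for $0\le t\le1$. Finally, reverse the first two stages with $g_1$ in place of $g_0$.

In the second stage, $\Delta v_s\le Q_s$. So \eqref{eq:conf} and \eqref{eq:Q} give $S_p^{1/p}\le S_p(g_0)^{1/p}+C\delta^{\nu/p}$. Since $|\partial_sv_s|\le\varphi\,1_{\{s\varphi\le1\}}$, this stage has length at most $C(n)\epsilon$ by \eqref{eq:small}.

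In the third stage, \eqref{eq:sub} makes the scalar curvature positive on $\{\varphi<1-2\delta\}$, where $v_1=1-\varphi$. Elsewhere $v_1\le2\delta$, so $S_p\le C(\delta^a+\delta^\nu)$. The length is at most $L(g_t)$.

Choose $\delta$ so that $S_p<\Lambda$ in these stages and in the counterpart of the second stage at $g_1$. By \eqref{eq:conf} and \eqref{eq:start}, we can then choose $s_0$ so that the first stage and its counterpart have $S_p<\Lambda$ and length less than $\epsilon$. The total length is at most $L(g_t)+C(n)\epsilon$, which proves the theorem.
\end{proof}

Two questions are not settled here. The first is whether a bound on $S_p$ with $p\ge\frac32-\frac1n$ forces separation when $n\ge3$. The second is whether the $L^p$ bound in Theorem \ref{thm:pos} can be weakened to uniform integrability of $\rho_g$. The paths of Proposition \ref{prop:twist} do not rule this out, since their curvature concentrates at points.

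\end{document}
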